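\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,bm}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\um}{~\mu{\rm m}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}

\begin{center}
{\Large\bf Extending the LHC Reach below Decay Lengths\\[4pt]
of 100 Microns with Jet Impact Parameters}

\vskip 0.6cm
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Heavy particles that fly a fraction of a millimeter are difficult to tell from
promptly-decaying ones, and vertex reconstruction improves their LHC searches
only for decay lengths $c\tau\gtrsim100\um$. In this letter, we go below this
scale by comparing, in each jet, the mean of the track impact parameters with
their scatter. For Gaussian tracking errors, we prove a bound on the mistag rate
that allows arbitrary secondary tracks, provided that a weighted majority of the
tracks in a jet is not displaced to the same side. We also derive a lower bound
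on the signal tag rate. With stated detector and kinematic inputs, these bounds
extend the gluino discovery reach at $3000~{\rm fb}^{-1}$ by about 140, 240, and
440~GeV for $c\tau=75$, $100$, and $200\um$. They also lower the decay length at
which a nonzero lifetime is established at $5\sigma$ from $50\um$ to $31\um$.
The calculation is analytic throughout.
\end{abstract}

\section{Introduction}

Many extensions of the Standard Model (SM) contain heavy particles that decay a
short distance from the collision point. A standard example is the gluino in
supersymmetric models with heavy squarks \cite{decay}: a 2~TeV gluino has
$c\tau\simeq200\um\times(m_{\tilde q}/1~{\rm PeV})^4$ \cite{Ito1}. Dedicated
searches mostly aim at longer distances. The latest ATLAS search for displaced
vertices with missing momentum considers gluinos with $c\tau\ge3$~mm
\cite{ATLASDV}, and the CMS searches inside the beam pipe are designed for
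$c\tau\ge100\um$ \cite{CMSDV}.

The closest work to ours is that of Ito, Jinnouchi, Moroi, Nagata, and Otono
\cite{Ito1}. They added to the prompt gluino search a cut of $200$--$400\um$ on
the distance between the two reconstructed decay vertices. The resulting gain in
the discovery reach sets in at $c\tau\sim100\um$, and grows to about 300
(500)~GeV at $c\tau\sim1$--$10$~mm for 100 (1000)~${\rm fb}^{-1}$. They also
found that, with $3000~{\rm fb}^{-1}$, prompt decay of a 2.2~TeV gluino can be
rejected at $2\sigma$ ($5\sigma$) if $c\tau\gtrsim25~(50)\um$. Their later study,
with simulated SM backgrounds and optimized kinematic cuts, found the same onset
at $100\um$ \cite{Ito2}. Three features limit this method. The distance includes
the poorly measured longitudinal coordinate, the jets have to be paired, and $b$
hadrons broaden the background distribution.

In this letter, we work in the transverse plane and treat each jet separately.
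The flight of a heavy parent shifts all tracks of a jet sideways by nearly the
same amount. A $b$ hadron shifts only some of them, and so it cannot move their
mean without also increasing their scatter. We turn this observation into a tag
whose background rate can be bounded without a model of $b$-hadron production
and decay. For the gluino benchmark of Ref.~\cite{Ito1}, we obtain a sizable
gain already at $c\tau=75$--$100\um$, as well as a lower threshold for the
lifetime measurement.

Several ingredients have precedents. Impact parameters were used to measure the
$\tau$ lifetime at LEP \cite{tau}, and they are combined within a jet in
$b$ tagging \cite{btag} and in displaced-jet tagging \cite{CMSjet}. Comparing a
mean with a scatter is the idea of Student's test, whose robustness is a
classical subject \cite{Efron}, and our description of secondary tracks is known
in statistics as mean-shift contamination \cite{shift}. To our knowledge, the
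tag defined below, the bounds on its rates, and the resulting reach are new.

We define the tag in Sec.~\ref{sec:tag}, apply it to the gluino search and
lifetime measurement in Sec.~\ref{sec:reach}, and conclude in
Sec.~\ref{sec:concl}. The longer derivations are collected in the Appendix.

\section{Jet Impact Parameter}
\label{sec:tag}

We first specify the detector model. The origin of the transverse plane is the
center of the beam spot, and the collision point $\bm x_0$ is Gaussian with width
$s$ in each direction. Near the origin, tracks are straight lines. A track with
azimuth $\phi_i$ passing through $\bm x$ has the signed impact parameter
$\bm e_i\cdot\bm x$, where $\bm e_i=(-\sin\phi_i,\cos\phi_i)$. This sign
distinguishes left from right, and differs from the lifetime sign used in $b$
tagging. For a jet produced at $\bm x_0$ with $n\ge3$ tracks, the measured values
are
\begin{equation}
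 d_i=\bm e_i\cdot\bm x_0+b_i+\epsilon_i~.
 \label{eq:model}
\end{equation}
As in Refs.~\cite{Ito1,Ito2}, the errors $\epsilon_i$ are independent Gaussians
with known widths $\sigma_i$. The offset $b_i$ vanishes for a primary track. It
is nonzero for a secondary track, such as a decay product of a $b$, $c$, or
strange hadron. The offsets may be correlated with each other and with the
momenta in any way, while $\bm x_0$ and the $\epsilon_i/\sigma_i$ are independent
of them and of one another.

For any track quantity $f_i$, we define the weighted mean and scatter by
\begin{equation}
 \langle f\rangle\equiv\sum_i\frac{\sigma^2}{\sigma_i^2}f_i~,\qquad
 \Delta(f)\equiv\sqrt{\langle f^2\rangle-\langle f\rangle^2}~,\qquad
 \frac1{\sigma^2}\equiv\sum_i\frac1{\sigma_i^2}~.
\end{equation}
We call $D\equiv\langle d\rangle$ the jet impact parameter, and write
$R\equiv\Delta(d)$.

The only property of the offsets in background jets that we use is
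\begin{equation}
 |\langle b\rangle|\le\Delta(b)~.
 \label{eq:cond}
\end{equation}
This holds, however large the offsets are, whenever the tracks with $b_i>0$ and
those with $b_i<0$ each carry at most half of the weight. Indeed, the
Cauchy--Schwarz inequality then gives
$\pm\langle b\rangle\le\langle|b|\,1_{\pm b>0}\rangle\le\sqrt{\langle
b^2\rangle/2}$, which is equivalent to Eq.~\eqref{eq:cond}.\footnote{This is the
classical statement that a mean and a median differ by at most one standard
deviation \cite{HS}.} In a jet with eleven equally weighted tracks, a violation
thus needs at least six secondaries on the same side. A $b$ hadron yields about
five charged particles, and momentum conservation tends to put them on both sides
of its flight line. We therefore expect violations to be rare even in $b$ jets.
To allow for them, we let each jet violate Eq.~\eqref{eq:cond} independently with
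probability at most $p_{\rm v}$.

Our tagging variable is
\begin{equation}
 \zeta\equiv\frac{|D|-\sqrt2\,R+\sigma\sqrt{n-3}}{\Sigma}~,\qquad
 \Sigma^2\equiv\frac52\sigma^2+\omega s^2~.
 \label{eq:zeta}
\end{equation}
Here $\omega\equiv1+2\Delta(\langle\bm e\rangle\cdot\bm e)$ is computed from the
track directions, and equals one for a collinear jet. A jet is tagged if
$\zeta>z$, with $z>0$. We show in the Appendix that every prompt jet satisfying
Eq.~\eqref{eq:cond} obeys
\begin{equation}
 \Prob(\zeta>z)\le2Q(z)~,\qquad
 Q(z)\equiv\int_z^\infty\frac{dx}{\sqrt{2\pi}}\,e^{-x^2/2}~.
 \label{eq:single}
\end{equation}
Jets in the same event are correlated through $\bm x_0$. Taking this into
account, the number $N$ of tags among four prompt jets satisfies
\begin{equation}
 \E\binom Nk\le M_k\equiv\binom4k
 \left[2\,Q(z)^{1/[1+(k-1)r]}+p_{\rm v}\right]^k\qquad(k=1,\dots,4)~,
 \label{eq:multi}
\end{equation}
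where $r$ is an upper bound on $\omega s^2/\Sigma^2$ for the jets. Both
inequalities hold for all track and jet directions, and involve no large-$n$
approximation.

For numerical results, we give all jets the reference values
\begin{equation}
 n=11~,\qquad\sigma=8\um~,\qquad s=8\um~,
 \label{eq:ref}
\end{equation}
and treat their tracks as collinear. The first two values correspond to
$\sigma_i=26.5\um$. This is the resolution at $p_{\rm T}\simeq5$~GeV in the fit of
Ref.~\cite{Ito1}, $23\um\times(1\oplus3.1~{\rm GeV}/p_{\rm T})$. For comparison,
ATLAS measured on average 15--17 charged particles above 0.5~GeV in jets of
0.5--1~TeV \cite{nch}. The transverse beam-spot width was about $8\um$ in 2017
and $7\um$ in 2018 \cite{beam}. We choose $z=3.6$. Then $r=2/7$, and for
$p_{\rm v}=0$,
\begin{equation}
 (M_1,M_2,M_3,M_4)=(1.273\times10^{-3},\ 2.96\times10^{-5},\
 1.79\times10^{-6},\ 1.05\times10^{-7})~.
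 \label{eq:Mk}
\end{equation}
Thus at most 0.13\% of such events contain a tag, whatever the flavors of the
four jets.

\section{Extending the Reach with Jet Impact Parameters}
\label{sec:reach}

The tag can be added to any search for heavy particles decaying into jets. To
compare with earlier work, we consider pair-produced gluinos at the 13~TeV LHC,
each decaying into two light quarks and a 100~GeV neutralino. We use the signal
region {\tt Meff-4j-2600} \cite{ATLAS16}. Its background cross section is
0.20~fb, and its signal cross section is 0.088~fb for a gluino mass $m=2.2$~TeV
\cite{Ito1}. In addition to Eq.~\eqref{eq:ref}, we assume the following.
\begin{itemize}
\item[(a)] The gluinos are unpolarized and have leading-order kinematics, with
 the squarks decoupled. The four jets follow the four massless quarks.
\item[(b)] The total cross section is
 $\sigma_{\tilde g\tilde g}(m)\propto e^{-m/\Lambda}$ with $\Lambda=200$~GeV,
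 which approximates its fall between 2 and 3~TeV \cite{xsec}.
\item[(c)] The acceptance of the kinematic cuts does not depend on $m$, and the
 cuts do not distort the distribution of the variable $a$ defined below.
\item[(d)] A signal jet contains no secondary track with probability 0.9. In the
 remaining signal jets, the offsets $\{b_i\}$ and $\{-b_i\}$ are equally likely.
\end{itemize}
These are modeling inputs. The inequalities below follow from them with no
further approximation.

\subsection{Gluino kinematics}

Let $u\equiv p_{\rm T}/m$ for a gluino, and let $t$ be its proper decay time. The
decay point is displaced by $ct\,\bm p_{\rm T}/m$ in the transverse plane. All
tracks in a daughter jet of azimuth $\phi_j$ are then shifted by
\begin{equation}
 d=ct\,a~,\qquad a\equiv u\sin(\phi_{\tilde g}-\phi_j)~.
\end{equation}
This adds $d$ to $D$ and leaves $R$ unchanged. We will need only the
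distribution of $a$ for a single jet, so neither the jet pairing nor the
correlations between the decays enter.

That distribution is controlled by the mass dependence of the total cross
section. We show in the Appendix that, for any parton distributions, the
transverse mass of the gluino satisfies
\begin{equation}
 \Prob(m_{\rm T}>M)\ge\frac mM\,
 \frac{\sigma_{\tilde g\tilde g}(M)}{\sigma_{\tilde g\tilde g}(m)}\qquad(M\ge m)
 \label{eq:mT}
\end{equation}
at leading order, with the QCD scales set to $m_{\rm T}$. Combining this with (b)
and the exact angular distribution of the jet, we find\footnote{The form (b)
cannot persist up to the kinematic limit. If it is used only for $u<1$, the
right-hand side of Eq.~\eqref{eq:a} decreases by at most $e^{-1/(2a_0^2)}$, which
is below $10^{-3}$ for the values of $a_0$ used here.}
\begin{equation}
 \Prob(|a|>x)\ge2Q(x/a_0)~,\qquad a_0^2\equiv\frac1{3+m/\Lambda}~.
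 \label{eq:a}
\end{equation}
The mean of any increasing function of $|a|$ is therefore at least its mean for a
Gaussian of width $a_0$.

\subsection{Gluino search with the jet tag}

We begin with the signal tag rate. A jet without secondaries is tagged if
\begin{equation}
 |d|>Y\equiv z\Sigma-\sigma\sqrt8+\sqrt2R-\xi~.
\end{equation}
Here $\xi$ is the error of $D$ in the direction of $d$, a Gaussian of variance
$\sigma^2+s^2$, and $R/\sigma$ is a $\chi$ variable with ten degrees of freedom,
whose mean is 3.084. Both are independent of $d$. We find $\E Y=66.15\um$. The
negative part of $Y$ has mean at most $\E\max(\xi-31.2\um,0)<0.02\um$, so
$Y_+\equiv\max(Y,0)$ has mean below $X\equiv66.2\um$. The exponential decay law
and Jensen's inequality give
\begin{equation}
 \Prob({\rm tag}\,|\,a)\ge\E\,e^{-Y_+/(c\tau|a|)}\ge e^{-X/(c\tau|a|)}~.
\end{equation}
For $m\le2.8$~TeV we have $a_0^2\ge1/17$, and hence $X/a_0<275\um$. By
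Eq.~\eqref{eq:a}, the mean number of tags in a signal event is at least
\begin{equation}
 \nu\equiv4\times0.9\times\sqrt{\frac2\pi}\int_0^\infty dx\,
 \exp\left(-\frac{x^2}2-\frac{275\um}{c\tau\,x}\right)~.
 \label{eq:nu}
\end{equation}
At $c\tau=100\um$ this is 0.214, which is more than 160 times the bound $M_1$ for
the background.

Next, we sort the events into five bins, $N=0,\dots,4$. Let $S_N$ and $B_N$ be
the expected signal and background yields, with totals $S$ and $B$. We use the
same expected significance as Ref.~\cite{Ito1}, summed over bins \cite{Cowan}:
\begin{equation}
 Z^2=2\sum_N\left[(S_N+B_N)\ln\left(1+\frac{S_N}{B_N}\right)-S_N\right]~.
 \label{eq:Z}
\end{equation}
Let $Z_0$ be the same expression for a single bin with yields $S$ and $B$, which
is the significance of the prompt search. With $P_N=(S_N+B_N)/(S+B)$ and
$P'_N=B_N/B$, Jensen's inequality gives, for any $h\ge0$,
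\begin{equation}
 \frac{Z^2-Z_0^2}{2(S+B)}=\sum_NP_N\ln\frac{P_N}{P'_N}
 \ge\ln(1+h)\sum_NNP_N-\ln\sum_NP'_N(1+h)^N~.
\end{equation}
The last logarithm is at most $\sum_{k\ge1}h^k\,\E_B\binom Nk$, where $\E_B$ is
the background average. After this replacement, each background moment appears
with a nonpositive coefficient; for $k=1$ this follows from
$B\ln(1+h)\le(S+B)h$. We may thus insert Eq.~\eqref{eq:multi}, and arrive at our
main result,
\begin{equation}
 Z^2\ge Z_0^2+2(S\nu+BM_1)\ln(1+h)-2(S+B)\sum_{k=1}^4M_kh^k~.
 \label{eq:main}
\end{equation}
For instance, take $B=600$, $\nu=0.214$, $h=5$, and $S=38.3$. The three terms give
$2.39+32.11-9.44>25$, while the prompt search needs $S=126.6$ for $5\sigma$. By
(b) and (c), the mass reach grows by $\Lambda\ln(126.6/38.3)\simeq240$~GeV.

\begin{table}[t]
\centering\small
\begin{tabular}{l|c|ccccc}
\hline
$c\tau$ [$\mu$m] & prompt & 50 & 75 & 100 & 150 & 200\\
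$\nu$ & -- & 0.038 & 0.115 & 0.214 & 0.427 & 0.630\\
\hline
$B=600$, $h=5$ & 126.6 & 108 (30) & 63 (140) & 38.3 (240) & 20.2 (370) & 13.8 (440)\\
$B=200$, $h=10$ & 74.8 & 69 (20) & 44 (110) & 28 (200) & 15.0 (320) & 10.3 (400)\\
$B=20$, $h=15$ & 26.2 & 25 (10) & 20 (50) & 15.3 (110) & 9.8 (200) & 7.1 (260)\\
\hline
\end{tabular}
\caption{\small Signal yields $S$ for which Eq.~\eqref{eq:main} gives $Z\ge5$,
with $p_{\rm v}=0$. The gain in mass reach over the prompt search is shown in
parentheses, in GeV and rounded to 10~GeV. The three values of $B$ correspond to
3000, 1000, and $100~{\rm fb}^{-1}$.}
\label{tab:reach}
\end{table}

Table~\ref{tab:reach} lists further cases. At $3000~{\rm fb}^{-1}$, the discovery
reach in this signal region rises from 2.35~TeV to 2.49, 2.59, and 2.79~TeV for
$c\tau=75$, $100$, and $200\um$. The first two points lie below or at the onset
found in Refs.~\cite{Ito1,Ito2}. For 100 and $1000~{\rm fb}^{-1}$, the gains at
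$200\um$ are 260 and 400~GeV. These are close to the 300 and 500~GeV that
Ref.~\cite{Ito1} obtained at $1$--$10$~mm. Equation~\eqref{eq:main} also applies
to tighter kinematic cuts, such as those of Ref.~\cite{Ito2}, as long as (c)
holds. The last row shows that a gain of about 100~GeV at $100\um$ survives when
such cuts have already reduced the background from 600 to 20 events.

The dependence on the inputs is easy to follow. If $\sigma$ and $s$ are both
$10\um$, the table holds with $c\tau$ multiplied by 1.25. If $p_{\rm v}=10^{-3}$,
so that one background jet in a thousand may be tagged with certainty,
Eq.~\eqref{eq:main} with $h=3$ gives $Z>5$ at $S=56$ for $B=600$ and
$c\tau=100\um$. The gain is then 160~GeV. As for the collinear approximation, an
azimuthal spread of 0.1 and a flight of $70\um$ along the jet add $7\um$ in
quadrature to $R\simeq25\um$. We estimate that this raises $X$ by less than
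$2\um$.

\subsection{Lifetime measurement}

After a discovery, the next question is whether the lifetime differs from zero.
We keep the benchmark of Ref.~\cite{Ito1}, namely $m=2.2$~TeV and
$3000~{\rm fb}^{-1}$, for which $S=264$ and $B=600$.\footnote{This mass has since
been excluded for a light neutralino \cite{ATLAS20}. We use it for comparison;
Eq.~\eqref{eq:life} holds for other masses and yields as well.} We also keep its
figure of merit for rejecting prompt decay,
\begin{equation}
 Z_\tau^2=\sum_{{\rm bin}\ i}\frac{[S_i(c\tau)-S_i(0)]^2}{S_i(0)+B_i}~.
\end{equation}

At very short decay lengths few jets pass the tag, and a smooth variable is more
suitable. We bin the events finely in
\begin{equation}
 W\equiv\sum_{j=1}^4g_j\left(\frac{D_j^2}{2\sigma^2}-2\right)~,\qquad
 g_j\equiv\left(\frac32\right)^5e^{-R_j^2/(4\sigma^2)}~.
\end{equation}
The factor $g_j$ has unit mean for a jet without secondaries, and suppresses jets
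with a large scatter. For any prompt event with four reference jets obeying
Eq.~\eqref{eq:cond}, we show in the Appendix that
\begin{equation}
 \E W^2<47.5~.
 \label{eq:W2}
\end{equation}
We take $p_{\rm v}=0$ here, for both the background and the prompt signal.

A nonzero lifetime replaces $D_j$ by $D_j+d_j$ at fixed $g_j$. The term linear in
$d_j$ averages to zero by (d), and the quadratic term is nonnegative. Moreover,
$\E d^2=2(c\tau)^2\,\E a^2\ge2(c\tau a_0)^2$ by Eq.~\eqref{eq:a}. Counting only the
jets without secondaries, the signal mean of $W$ therefore increases by at least
$3.6\,(c\tau a_0/\sigma)^2$. The Cauchy--Schwarz inequality
\begin{equation}
 \Bigl(\sum_iW_i[S_i(c\tau)-S_i(0)]\Bigr)^2\le
 Z_\tau^2\sum_iW_i^2[S_i(0)+B_i]
\end{equation}
then yields
\begin{equation}
 Z_\tau\ge\frac{3.6\,S}{\sqrt{47.5\,(S+B)}}\left(\frac{c\tau a_0}\sigma\right)^2
 \simeq\left(\frac{c\tau}{13.8\um}\right)^2~,
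 \label{eq:life}
\end{equation}
where the last form uses the benchmark yields and $a_0^2=1/14$.

Prompt decay is thus rejected at $2\sigma$ ($5\sigma$) for
$c\tau\ge20~(31)\um$, compared with $25~(50)\um$ in Ref.~\cite{Ito1}.
Equivalently, $5\sigma$ at $c\tau=50\um$ requires about $440~{\rm fb}^{-1}$ in
place of $3000~{\rm fb}^{-1}$.

\section{Conclusions and Discussion}
\label{sec:concl}

We have proposed a jet tag that compares the mean of the track impact parameters
with their scatter. Its mistag rate has a Gaussian bound for all secondary tracks
consistent with Eq.~\eqref{eq:cond}, and its signal rate is bounded from below
through the mass dependence of the production cross section. For gluinos at
$3000~{\rm fb}^{-1}$, the discovery reach increases by about 140~GeV at
$c\tau=75\um$ and 240~GeV at $100\um$, where the two-vertex method only begins to
help. The $5\sigma$ threshold for observing a lifetime falls from $50\um$ to
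$31\um$. We claim no improvement over vertex searches at $c\tau\gtrsim1$~mm.

These numbers are projections. They rest on Eq.~\eqref{eq:ref}, on the inputs
(a)--(d), and on $p_{\rm v}$ being negligible, none of which we have tested with
simulation or data. They include no systematic uncertainty, and Eq.~\eqref{eq:Z}
is only an approximate measure of significance when a few events are tagged.
Pile-up, correlated tracking errors from misalignment, and non-Gaussian tails of
the beam spot lie outside Eq.~\eqref{eq:model}. Their combined effect, together
with $p_{\rm v}$, can be measured by comparing the tag rate in multijet and
$\gamma+$jets data with Eq.~\eqref{eq:single}. On the other hand, our bounds
assign the least favorable allowed offsets to every background jet, and use no
tracks outside the jet to locate the collision point. An experimental analysis
can recover sensitivity on both counts.

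\section*{Appendix: Derivation of the Bounds}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

\paragraph{Mistag rate of one jet.}
We first note that a $\chi$ variable with $k\ge1$ degrees of freedom is
stochastically larger than a Gaussian with mean $\sqrt{k-1}$ and variance $1/2$.
That is, it exceeds any given value with at least the same probability. To see
this, consider the ratio of the two densities. It vanishes for $x<0$, and for
$x>0$ its logarithmic derivative is
\begin{equation}
 \frac{k-1}x-x+2\bigl(x-\sqrt{k-1}\bigr)=\frac{(x-\sqrt{k-1})^2}x\ge0~.
\end{equation}
The difference of the densities thus changes sign once, from negative to
positive, which proves the claim.

Now fix the offsets, directions, and resolutions of the tracks. We regard
$\langle fg\rangle$ as an inner product on $\mathbb R^n$. The components of
$\epsilon$ in any orthonormal basis are independent Gaussians of variance
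$\sigma^2$. Choose $f$ with $\langle f\rangle=0$ and $\langle f^2\rangle=1$ such
that $b=\langle b\rangle+\Delta(b)f$. Let $\Pi$ project onto the $n-2$ directions
orthogonal to $f$ and to the constant vector. Then
$R^2=\langle fd\rangle^2+\|\Pi d\|^2$, and hence
$\sqrt2R\ge\langle fd\rangle+\|\Pi d\|$. Inserting Eq.~\eqref{eq:model}, we obtain
\begin{equation}
 \pm D-\sqrt2R\le\bigl[\pm\langle b\rangle-\Delta(b)\bigr]
 +\bm q_\pm\cdot\bm x_0
 +\bigl[\pm\langle\epsilon\rangle-\langle f\epsilon\rangle\bigr]-\|\Pi d\|~,
\end{equation}
where $\bm q_\pm\equiv\pm\langle\bm e\rangle-\langle f\bm e\rangle$. The first
bracket is nonpositive by Eq.~\eqref{eq:cond}. The second is a Gaussian of
variance $2\sigma^2$.

At fixed $\bm x_0$, the quantity $\|\Pi d\|/\sigma$ is independent of the second
bracket and is a noncentral $\chi$ variable with $n-2$ degrees of freedom. It is
stochastically larger than the central one, and thus than a Gaussian with mean
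$\sqrt{n-3}$ and variance $1/2$. Adding the two signs, we find
\begin{equation}
 \Prob(\zeta>z\,|\,\bm x_0)\le p_++p_-~,\qquad
 p_\pm\equiv Q\left(\frac{z\Sigma-\bm q_\pm\cdot\bm x_0}{\sqrt{5/2}\,\sigma}\right)~.
 \label{eq:ppm}
\end{equation}
The Cauchy--Schwarz inequality gives
$|\langle f\bm e\rangle|^2\le1-|\langle\bm e\rangle|^2$ and
$|\langle\bm e\rangle\cdot\langle f\bm e\rangle|\le
\Delta(\langle\bm e\rangle\cdot\bm e)$. It follows that $|\bm q_\pm|^2\le\omega$,
and so $\Sigma_\pm^2\equiv\frac52\sigma^2+|\bm q_\pm|^2s^2\le\Sigma^2$. The
average of $p_\pm$ over $\bm x_0$ is $Q(z\Sigma/\Sigma_\pm)\le Q(z)$, which
proves Eq.~\eqref{eq:single}.

\paragraph{Several jets.}
Write $\|F\|_k\equiv(\E|F|^k)^{1/k}$. We use Nelson's hypercontractive inequality
\cite{Nelson}: if $G$ and $G'$ are jointly Gaussian with zero means, unit
variances, and correlation $\rho$, then for $k\ge1$ and any function $F$,
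\begin{equation}
 \bigl\|\,\E[F(G')\,|\,G]\,\bigr\|_k\le\|F(G')\|_{1+(k-1)\rho^2}~.
\end{equation}
Each $p_\pm$ in Eq.~\eqref{eq:ppm} is such a conditional expectation. Here $G$ is
proportional to $\bm q_\pm\cdot\bm x_0$, the function $F$ is the indicator of
$G'>z\Sigma/\Sigma_\pm$, and $\rho^2=|\bm q_\pm|^2s^2/\Sigma_\pm^2\le r$.
Therefore
\begin{equation}
 \|p_++p_-\|_k\le2\,Q(z)^{1/[1+(k-1)r]}\equiv A_k~.
\end{equation}
At fixed offsets and $\bm x_0$, different jets are tagged independently. By
H\"older's inequality, $k$ given jets are all tagged with probability at most
$\prod_j(A_k+I_j)$, where $I_j=1$ if jet $j$ violates Eq.~\eqref{eq:cond} and
$I_j=0$ otherwise. Averaging over the $I_j$ and summing over the $\binom4k$
subsets gives Eq.~\eqref{eq:multi}.

\paragraph{Transverse mass.}
Let $y_{1,2}$ be the gluino rapidities, $C=\cosh(y_1-y_2)$, and
$v=m^2/m_{\rm T}^2$. With the squarks decoupled, the leading-order matrix elements
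for $q\bar q$ and $gg$ collisions \cite{BHSZ} give
\begin{equation}
 \frac{d\sigma_{\tilde g\tilde g}}{dy_1dy_2dm_{\rm T}^2}
 =\sum_{\alpha=q,g}F_\alpha(m_{\rm T},y_1,y_2)\,[C+H_\alpha(v)]~,\qquad
 H_q=v~,\quad H_g=2v(1-v)~.
\end{equation}
The nonnegative functions $F_\alpha$ contain the parton distributions and do not
depend on $m$. For $v,x\in[0,1]$, we have $H_\alpha(xv)\ge xH_\alpha(v)$ and
$H_\alpha(v)\le C$. Consequently,
\begin{equation}
 C+H_\alpha(xv)\ge\frac{1+x}2\,[C+H_\alpha(v)]\ge\sqrt x\,[C+H_\alpha(v)]~.
\end{equation}
Set $x=m^2/M^2$ and $v=M^2/m_{\rm T}^2$, and integrate against $F_\alpha$ over
$m_{\rm T}>M$. The left side gives the cross section for mass $m$ in this region,
and the right side gives $(m/M)\sigma_{\tilde g\tilde g}(M)$. This is
Eq.~\eqref{eq:mT}. With $M=m\sqrt{1+u^2}$ and (b), it implies
\begin{equation}
 \Prob(p_{\rm T}/m>u)\ge\frac{e^{-m(\sqrt{1+u^2}-1)/\Lambda}}{\sqrt{1+u^2}}
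 \ge e^{-(1+m/\Lambda)u^2/2}~.
 \label{eq:utail}
\end{equation}

\paragraph{Jet direction.}
A longitudinal boost does not change $a$, so we may take the gluino to have zero
rapidity. The direction of a massless daughter is isotropic in the gluino rest
frame. Its rapidity $y$ and its azimuth $\phi$ relative to the gluino then have
the density $[4\pi(\sqrt{1+u^2}\cosh y-u\cos\phi)^2]^{-1}$. We integrate over $y$
using
\begin{equation}
 \int_{-\infty}^\infty\frac{dy}{(\cosh y-\kappa)^2}
 =\frac2{1-\kappa^2}+\frac{2\kappa\arccos(-\kappa)}{(1-\kappa^2)^{3/2}}~,
\end{equation}
and add the four azimuths with $u|\sin\phi|=x$. The density of $|a|$ at $x<u$ is
found to be $\frac2\pi(1+x^2)^{-3/2}(T^{-1}+\arctan T)$, where
$T\equiv\sqrt{(u^2-x^2)/(1+x^2)}$. As one checks by differentiating in $x$,
\begin{equation}
 \Prob(|a|>x\,|\,u)=1-\frac2\pi\left[\arcsin\frac xu
 +\frac{x\arctan T}{\sqrt{1+x^2}}\right]~.
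\end{equation}
This vanishes at $u=x$, and its $u$ derivative is
$2x/[\pi u(1+u^2)\sqrt{u^2-x^2}]>0$. We integrate this derivative against
Eq.~\eqref{eq:utail} and use $(1+u^2)^{-1}\ge e^{-u^2}$. Substituting
$u=x/\sin\psi$, we get
\begin{equation}
 \Prob(|a|>x)\ge\frac2\pi\int_x^\infty du\,\frac{x\,e^{-u^2/(2a_0^2)}}{u\sqrt{u^2-x^2}}
 =\frac2\pi\int_0^{\pi/2}d\psi\,e^{-x^2/(2a_0^2\sin^2\psi)}~.
\end{equation}
The last expression is the probability, written in polar coordinates, that one
component of a two-dimensional Gaussian of width $a_0$ exceeds $x$ in magnitude.
It equals $2Q(x/a_0)$, which proves Eq.~\eqref{eq:a}.

\paragraph{Second moment of $W$.}
Fix the offsets of four prompt reference jets. For each jet, let
$\mu=\langle b\rangle/(\sqrt2\sigma)$ and $\lambda=\Delta(b)^2/\sigma^2$, so that
Eq.~\eqref{eq:cond} reads $\lambda\ge2\mu^2$. The variables $R_j^2/\sigma^2$ are
independent of each other and of all the $D_j$. Each is a noncentral $\chi^2$
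variable with ten degrees of freedom, for which
$\E e^{-\theta\chi^2}=(1+2\theta)^{-5}e^{-\theta\lambda/(1+2\theta)}$. Hence
\begin{equation}
 \E g=e^{-\lambda/6}\le e^{-\mu^2/3}~,\qquad
 \E g^2=\left(\tfrac98\right)^5e^{-\lambda/4}\le\left(\tfrac98\right)^5e^{-\mu^2/2}~.
\end{equation}
The $D_j/(\sqrt2\sigma)$ are Gaussians with means $\mu_j$, unit variances, and
correlations $\rho_{jl}=\bm e_j\cdot\bm e_l/2$. For
$V_j\equiv D_j^2/(2\sigma^2)-2$ and $j\ne l$, this gives
\begin{align}
 \E V_j^2&=\mu_j^4+2\mu_j^2+3~,\\
 \E V_jV_l&=(\mu_j^2-1)(\mu_l^2-1)+4\rho_{jl}\mu_j\mu_l+2\rho_{jl}^2
 \le\sqrt{\left(\mu_j^4+\tfrac32\right)\left(\mu_l^4+\tfrac32\right)}~,
\end{align}
where we used $|\rho_{jl}|\le1/2$ and the Cauchy--Schwarz inequality. For $x\ge0$,
the function $(x^2+2x+3)e^{-x/2}$ is largest at $x=1+\sqrt2$, where it is below
4.09. The function $(x^2+\frac32)e^{-2x/3}$ is largest at $x=0$, since its other
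local maximum, at $x=(3+\sqrt3)/2$, is below 1.47. Summing the four diagonal and
twelve off-diagonal terms, we obtain
\begin{equation}
 \E W^2\le4\times\left(\tfrac98\right)^5\times4.09+12\times\tfrac32<47.5~,
\end{equation}
which is Eq.~\eqref{eq:W2}.

\end{document}
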